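\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}
\title{Effective classes and Lagrangian tori in symplectic manifolds of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract: }

Call a homology class of a closed symplectic $2n$-manifold effective when, whatever the compatible almost complex structure, it is swept out by holomorphic curves of bounded area. We show that $n$-dimensional effective classes have intersection number zero with Lagrangian tori, and more generally with oriented Lagrangian infrasolvmanifolds. The case $n=2$ is a theorem of Welschinger. It follows that inserting such a Lagrangian kills every Gromov-Witten invariant of non-zero degree, in any genus, and that in a uniruled manifold such a Lagrangian is rationally null-homologous. In dimension four, we also obtain the orthogonality for Lagrangian surfaces of every positive genus.

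\section{Results}

Throughout, $(X,\omega)$ is a closed connected symplectic manifold of dimension $2n\geq 4$. An almost complex structure $J$ compatible with $\omega$ defines the metric $g_J=\omega(\cdot,J\cdot)$. By a $J$-curve of area at most $E$ we mean the image of a $J$-holomorphic map $u$ from a closed Riemann surface, non-constant on every component, with $\int u^*\omega\leq E$. The surface may be disconnected and its genus is arbitrary.

Let $m\geq 2$ and $E>0$. We say that $Z\in H_m(X;\Q)$ is {\it effective, of area at most $E$,} if for every compatible $J$ and every $\delta>0$ there are a finite simplicial complex $P$ of dimension at most $m-2$ and a rational singular $m$-cycle $z$ of $P\times X$, with support $|z|$, such that:
\begin{itemize}
\item the projection of $z$ to $X$ represents $Z$;
\item each non-empty slice $z_t=\{x\in X : (t,x)\in |z|\}$, $t\in P$, lies in the $\delta$-neighbourhood, for $g_J$, of a $J$-curve of area at most $E$.
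\end{itemize}
Taking $P$ to be a point, we see that a two-dimensional class represented by a $J$-holomorphic cycle for every tamed $J$ is effective. These are the effective classes of Welschinger \cite{W}, who proved that in dimension four they are orthogonal to Lagrangian tori, and who suggested looking for counterparts in higher dimensions.

By an {\it infrasolvmanifold} we mean a closed manifold $\Pi\backslash G$, where $G$ is a connected, simply connected solvable Lie group, $H$ is a finite group of automorphisms of $G$, and $\Pi\subset G\rtimes H$ is a discrete subgroup acting freely on $G$. Tori are examples, as are closed flat manifolds, nilmanifolds and closed $Sol$ three-manifolds.

\begin{theorem}
\label{main}
Let $(X,\omega)$ be a closed symplectic manifold of dimension $2n\geq4$. Let $L\subset X$ be an oriented Lagrangian submanifold diffeomorphic to a torus or, more generally, to an infrasolvmanifold. Then $Z\cdot[L]=0$ for every effective class $Z\in H_n(X;\Q)$.
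\end{theorem}

Gromov-Witten theory is the main supply of effective classes. We write $\GW_{g,d}(a_1,\dots,a_k)$ for the invariant of genus $g$ and degree $d\in H_2(X;\Z)$, as defined for all closed symplectic manifolds by Hirschi and Swaminathan \cite{HS}.

\begin{proposition}
\label{gw}
Let $g,k\geq0$, let $d\neq0$ and let $a_1,\dots,a_k\in H^*(X;\Q)$ be homogeneous. Define a homology class $Z$ by $\langle a,Z\rangle=\GW_{g,d}(a_1,\dots,a_k,a)$. If $Z\neq0$, then $Z$ has dimension at least two and is effective, of area at most $\omega(d)$.
\end{proposition}

\begin{corollary}
\label{vanishing}
Let $L$ be as in Theorem \ref{main}. Then $\GW_{g,d}(\PD[L],a_1,\dots,a_k)=0$ for all $g,k\geq 0$, all $d\neq0$ and all $a_1,\dots,a_k$. In particular, the quantum product with $\PD[L]$, small or big, equals the cup product. $\square$
\end{corollary}

Recall that $(X,\omega)$ is {\it uniruled} if $\GW_{0,d}(\pt,a_1,\dots,a_k)\neq0$ for some $d\neq0$ and some classes $a_i$, where $\pt$ is Poincar\'e dual to a point.

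\begin{corollary}
\label{uniruled}
In a closed uniruled symplectic manifold, every Lagrangian torus, and every oriented Lagrangian infrasolvmanifold, is rationally null-homologous.
\end{corollary}

In dimension four, the sphere is the only orientable surface for which orthogonality can fail.

\begin{theorem}
\label{four}
Let $L$ be a closed connected oriented Lagrangian surface of positive genus in a closed symplectic four-manifold. For every $E>0$ there is a compatible $J$ such that all closed $J$-holomorphic curves of area at most $E$ have intersection number zero with $L$. In particular, $[L]$ is orthogonal to the effective classes of \cite{W}.
\end{theorem}

We deduce Theorem \ref{main} from the following statement, which involves no Lagrangian submanifold. It says that functions which almost Poisson commute cannot detect an effective class.

\begin{theorem}
\label{poisson}
For all integers $m,D\geq2$ there is a constant $c=c(m,D)$ with the following property. Let $Z\in H_m(X;\Q)$ be effective, of area at most $E$. Let $\epsilon>0$ and let $f=(f_1,\dots,f_D):X\to\R^D$ be a smooth map with $|\{f_i,f_j\}|\leq\epsilon$ for all $i,j$. Then $f_*Z$ vanishes in the homology of the open $c\sqrt{\epsilon E}$-neighbourhood of $f(X)$.
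\end{theorem}

The proof needs two lemmas. The first one provides a $J$ for which $f$ shrinks all curves. The second one shows that a family of small surfaces sweeps out no homology.

\begin{lemma}
\label{J}
For $f$ as in Theorem \ref{poisson}, there is a compatible $J$ such that $|df(v)|^2\leq D\epsilon\, g_J(v,v)$ for all $v\in TX$.
\end{lemma}

{\bf Proof:}

The skew matrix $(\{f_i,f_j\})$ has operator norm at most $(D-1)\epsilon$. Choose an embedding $\iota$ of $X$ in a Euclidean space. For $\eta>0$ small enough, the matrix of brackets of the components of the embedding $\hat f=(f,\eta\iota)$ has operator norm at most $D\epsilon$ everywhere. Let $h$ be the metric induced by $\hat f$, and define the invertible $h$-skew endomorphism $A$ by $\omega(v,w)=h(Av,w)$.

The covector $h(v,\cdot)$ is the linear combination of the $d\hat f_i$ whose vector of coefficients is $d\hat f(v)$, of Euclidean norm $|v|_h$. The Poisson pairing of $h(v,\cdot)$ with $h(w,\cdot)$ is $\pm\omega(A^{-1}v,A^{-1}w)=\pm h(v,A^{-1}w)$. Hence $\|A^{-1}\|_h\leq D\epsilon$. Set $|A|=\sqrt{-A^2}$ and $J=|A|^{-1}A$. Then $J^2=-1$ and $\omega(v,Jw)=h(v,|A|w)$. So $J$ is compatible and $D\epsilon\,g_J(v,v)\geq h(v,v)\geq|df(v)|^2$. $\square$ \\

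Denote by $\Sigma\subset\R^D$ the set of points having at most $m-1$ coordinates outside $\frac12+\Z$. It is a polyhedron of dimension at most $m-1$.

\begin{lemma}
\label{waist}
Let $P$ be a finite simplicial complex of dimension at most $m-2$ and let $W\subset P\times\R^D$ be compact. Assume that for every $t\in P$, the projections of the slice $W_t$ to the coordinate two-planes all have Lebesgue measure at most $a_0=2^{-m-2}D^{-3}$. Then there is a continuous map $\Psi:W\to\Sigma$ with $\|\Psi(t,x)-x\|_\infty\leq3/2$.
\end{lemma}

{\bf Proof:}

We look for a continuous map $y:P\to[0,1]^D$ such that $x-y(t)$ has at most $m-1$ integer coordinates whenever $(t,x)\in W$.

Set $a=2^{-m-1}D^{-1}$. Let $K_t\subset(\R/\Z)^2$ be the set of pairs $(x^i,x^j)$ modulo $\Z^2$, where $x\in W_t$ and $i\neq j$. It has measure at most $D^2a_0=a/2$, so it lies in an open set of measure less than $a$. Since $W$ is compact, this open set contains $K_{t'}$ for all $t'$ close to $t$. Subdivide $P$ finely enough and let $P'$ be its barycentric subdivision. Then for each vertex $v$ of $P'$ there is an open set $O_v\subset(\R/\Z)^2$, of measure less than $a$, which contains $K_t$ for every $t$ in the closed star of $v$. Put $O_v[s]=\{s' : (s,s')\in O_v\}$.

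The vertices of $P'$ are the barycentres of the simplices of $P$. Order them so that the dimension of these simplices does not decrease. The neighbours of $v$ which precede it correspond to proper faces of its simplex, so there are at most $2^{m-1}-2$ of them. Order the pairs $(v,i)$, $1\leq i\leq D$, lexicographically, and choose one after the other numbers $y_v^i\in[0,1)$ such that:
\begin{enumerate}
\item[(i)] $O_v[y_v^i]$ has measure at most $2a$;
\item[(ii)] $y_v^i\notin O_w[y_w^j]$ for every earlier pair $(w,j)$ with $w$ equal or adjacent to $v$.
\end{enumerate}
This is possible. Indeed, (i) excludes a set of measure less than $1/2$ by Fubini's theorem, and (ii) excludes a set of measure at most $2^{m-1}D\cdot2a=1/2$. These numbers have the following property.
\begin{quote}
$(*)$ Let $v,w$ be vertices, possibly equal, of a simplex $\sigma$ of $P'$. Let $t\in\sigma$, $x\in W_t$ and $i\neq j$. Then $x^i-y_v^i$ and $x^j-y_w^j$ are not both integers.
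\end{quote}
For otherwise, if $(w,j)$ is the earlier pair, $(y_w^j,y_v^i)\in K_t\subset O_w$ contradicts (ii).

For a simplex $\sigma$ of $P'$, set $S_\sigma^i=\{y_v^i : v \mbox{ a vertex of }\sigma\}$. Subdivide the interval $[\min S^i_\sigma,\max S^i_\sigma]$ at the points of $S_\sigma^i$, and let $Q_\sigma$ be the $(\dim\sigma)$-skeleton of the product of these $D$ intervals. The product is contractible, so $Q_\sigma$ is $(\dim\sigma-1)$-connected. Moreover $Q_\tau\subset Q_\sigma$ when $\tau$ is a face of $\sigma$. By induction on skeleta, $v\mapsto(y_v^1,\dots,y_v^D)$ therefore extends to a continuous map $y:P\to[0,1]^D$ with $y(\sigma)\subset Q_\sigma$ for all $\sigma$.

Let $(t,x)\in W$ with $t\in\sigma$. At most $m-2$ indices $i$ satisfy $y^i(t)\notin S^i_\sigma$. By $(*)$, at most one of the other indices satisfies $x^i-y^i(t)\in\Z$. So $y$ is as required.

By compactness of $W$, there is $\eta\in(0,1/2)$ such that $x-y(t)$ never has more than $m-1$ coordinates at distance less than $\eta$ from $\Z$. Let $\psi:\R\to\R$ be the continuous function which equals $k+\frac12$ on $[k+\eta,k+1-\eta]$ for every $k\in\Z$ and is affine on the remaining intervals. It satisfies $|\psi(s)-s|\leq1/2$. We obtain $\Psi(t,x)$ by applying $\psi$ to each coordinate of $x-y(t)$. $\square$ \\

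{\bf Proof of Theorem \ref{poisson}:}

Take $J$ from Lemma \ref{J}. The $J$-curves are calibrated by $\omega$, hence minimal for $g_J$. By the monotonicity formula (\cite{S}, \S 17, applied after an isometric embedding of $X$), the area of such a curve in a ball of radius $\delta$ centred on it is at least $(\pi-o(1))\delta^2$ as $\delta\to0$, with an error term depending only on $(X,g_J)$. Fix $\delta$ so that this area is always at least $\delta^2$, and let $P$ and $z$ be given by the effectivity of $Z$.

A maximal $2\delta$-separated subset of a $J$-curve of area at most $E$ has at most $E/\delta^2$ points. So each slice $z_t$ is covered by at most $E/\delta^2$ balls of radius $3\delta$. As $f$ is $\sqrt{D\epsilon}$-Lipschitz, the projections of $f(z_t)$ to the coordinate two-planes have measure at most $9\pi D\epsilon E$.

Put $\ell=\sqrt{9\pi D\epsilon E/a_0}$ and apply Lemma \ref{waist} to $W=\{(t,f(x)/\ell) : (t,x)\in|z|\}$. Let $\Omega$ be the open $2\sqrt D\,\ell$-neighbourhood of $f(X)$. On $|z|$, the linear homotopy from $f(x)$ to $\ell\,\Psi(t,f(x)/\ell)$ stays in $\Omega$. It ends in $\Omega\cap\ell\Sigma$, an open subset of a polyhedron of dimension at most $m-1$, which has no homology in degree $m$. Hence $f_*Z=0$ in $H_m(\Omega;\Q)$. $\square$ \\

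{\bf Proof of Theorem \ref{main} for tori:}

By Weinstein's theorem, $L$ has a neighbourhood $T^n\times B$, where $B\subset\R^n$ is an open ball whose coordinates Poisson commute. Compose the projection to $B$ with a smooth map $B\to S^n\subset\R^{n+1}$ of degree one which is constant outside a compact set, and extend by this constant. We get a map $f:X\to S^n$ whose components commute and which pulls the generator of $H^n(S^n)$ back to $\pm\PD[L]$. Theorem \ref{poisson} applies with $\epsilon$ as small as we like, and a small neighbourhood of $S^n$ retracts onto $S^n$. Thus $f_*Z=0$ in $H_n(S^n;\Q)$, that is, $Z\cdot[L]=0$. $\square$ \\

On a general infrasolvmanifold $L=\Pi\backslash G$ the momenta no longer commute, and we need the quantitative form of Theorem \ref{poisson}. Put $\Gamma=\Pi\cap G$ and $M=\Gamma\backslash G$. Replacing $H$ by a subgroup, we may assume that $M\to L$ is a Galois covering with group $H$. This group acts symplectically on $T^*M$. Fix a point $o\in S^n$.

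\begin{lemma}
\label{solv}
Let $U$ be a neighbourhood of the zero section of $T^*M$ and let $\epsilon>0$. There is a smooth map $\Phi:T^*M\to S^n\subset\R^{n+1}$, equal to $o$ outside a compact subset of $U$ and of non-zero degree on the fibres, such that $|\{\Phi_a\circ\gamma,\Phi_b\circ\gamma'\}|\leq\epsilon$ for all components $\Phi_a,\Phi_b$ and all $\gamma,\gamma'\in H$.
\end{lemma}

{\bf Proof:}

{\it Coordinates.} The Lie algebra $\fg$ of left invariant vector fields descends to $M$ and trivializes $T^*M=M\times\fg^*$. The group $H$ acts on $\fg$ by automorphisms, and we fix an invariant Euclidean norm. Each $\xi\in\fg\otimes\C$ defines a fibrewise linear function $p_\xi$. With the appropriate sign convention, $\{p_\xi,p_\zeta\}=p_{[\xi,\zeta]}$ and $\{p_\xi,\theta\}=d\theta(\xi)$ for every function $\theta$ on $M$.

Let $\fn\supset[\fg,\fg]$ be the nilradical. Define ideals
$$0=\fa_0\subset\fa_1\subset\dots\subset\fa_{r-1}=\fn\subset\fa_r=\fg$$
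by requiring that, for $i<r$, $\fa_i/\fa_{i-1}$ be the sum of the irreducible $\fg$-submodules of $\fn/\fa_{i-1}$. They are invariant under $H$. Decompose each $\fa_i/\fa_{i-1}$, $1\leq i\leq r$, as a direct sum of irreducible modules. By Lie's theorem, the summands have dimension one or two, and for each of them we can choose $\zeta\in\fa_i\otimes\C$ and a real linear map $\lambda_\zeta:\fg\to\C$ with
\begin{equation}
\label{weight}
[\xi,\zeta]-\lambda_\zeta(\xi)\zeta\in\fa_{i-1}\otimes\C\qquad(\xi\in\fg).
\end{equation}
Here $\zeta$ is real and generates the summand in the one-dimensional case, and its real and imaginary parts give a basis of the summand in the two-dimensional case. We call $i$ the level of $\zeta$. The functions $p_\zeta$ identify $\fg^*$ with a product of copies of $\R$ and $\C$. Each $\lambda_\zeta$ vanishes on $\fn$, since $\fn$ acts nilpotently. At level $r$, $\zeta$ is real and $\lambda_\zeta=0$.

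{\it The map.} Let $\rho_i,\delta_i>0$, $1\leq i\leq r$, be parameters to be fixed below. Choose smooth functions $\chi_i:[0,\infty)\to[0,1]$ which vanish near $0$, equal $1$ on $[\rho_i,\infty)$ and satisfy $|s\chi_i'(s)|\leq\delta_i$. Slowly varying functions of $\log s$ will do. For $\zeta$ of level $i$, choose an integer $k_\zeta\geq1$, a form $\beta_\zeta\in\fg^*$ and a function $\theta_\zeta:M\to U(1)$ such that
\begin{equation}
\label{phase}
d\theta_\zeta(\xi)=\sqrt{-1}\,\beta_\zeta(\xi)\theta_\zeta,\qquad \beta_\zeta|_\fn=0,\qquad \|k_\zeta\,\mathrm{Im}\,\lambda_\zeta+\beta_\zeta\|\leq\delta_i.
\end{equation}
If $\zeta$ is real, we take $k_\zeta=1$, $\beta_\zeta=0$ and $\theta_\zeta=1$. Otherwise we use Mostow's theorem (\cite{R}, Chapter III): the image of the lattice $\Gamma$ in the vector group $G/\exp\fn$ is a lattice. So $M$ fibres over a torus with Lie algebra $\fg/\fn$, whose characters form a lattice in $(\fg/\fn)^*$. Positive multiples of $\mathrm{Im}\,\lambda_\zeta$ come arbitrarily close to this lattice, by Dirichlet's theorem. We take for $\theta_\zeta$ the pull-back of a suitable character. Now set
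$$h_\zeta(w)=\chi_i(|w|)\,(w/|w|)^{k_\zeta},\qquad F_\zeta=\theta_\zeta\cdot h_\zeta(p_\zeta).$$

The map $(F_\zeta)_\zeta$ takes values in a product $\Delta\subset\R^n$ of intervals $[-1,1]$ and unit discs. It sends the complement of the compact set
$$Q=\{|p_\zeta|\leq\rho_i\mbox{ for all $i$ and all $\zeta$ of level $i$}\}$$
to $\partial\Delta$. Fix, independently of the parameters, a smooth map $q:\R^n\to S^n$ of degree one, equal to $o$ outside a compact subset of the interior of $\Delta$. Then $\Phi=q\circ(F_\zeta)_\zeta$ equals $o$ outside $Q$ and has degree $\pm\prod k_\zeta\neq0$ on the fibres.

{\it The brackets.} We may assume $\gamma'=1$, and then the brackets vanish outside $Q$. For $\zeta$ of level $i$ and $\gamma\in H$, call $F_\zeta\circ\gamma$ a function of level $i$. It has the same form as $F_\zeta$, with $\zeta$, $\lambda_\zeta$, $\beta_\zeta$, $\theta_\zeta$ replaced by $\gamma_*^{-1}\zeta$, $\lambda_\zeta\circ\gamma_*$, $\beta_\zeta\circ\gamma_*$, $\theta_\zeta\circ\gamma$, and these still satisfy (\ref{weight}) and (\ref{phase}). By the chain rule, it suffices to bound by a given $\epsilon'>0$, on $Q$, the brackets between the real and imaginary parts of all these functions.

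Let $\Lambda_i<\infty$ bound $|dh_\zeta|$ for all $\zeta$ of level $i$. It depends only on the choices made at level $i$. Put $\bar\rho_i=\max_{l<i}\rho_l$ and $\bar\rho_1=0$. Below, $C$ and $C'$ do not depend on the parameters. For $\xi\in\fg$ and $\zeta$ of level $i$,
\begin{align*}
\theta_\zeta^{-1}\{p_\xi,F_\zeta\}={}&\Big(\mathrm{Re}\,\lambda_\zeta(\xi)\,|p_\zeta|\,\chi_i'+\sqrt{-1}\,(k_\zeta\mathrm{Im}\,\lambda_\zeta+\beta_\zeta)(\xi)\,\chi_i\Big)\Big(\frac{p_\zeta}{|p_\zeta|}\Big)^{k_\zeta}\\
&+dh_\zeta\big(p_{[\xi,\zeta]-\lambda_\zeta(\xi)\zeta}\big),
\end{align*}
where $\chi_i,\chi_i'$ are evaluated at $|p_\zeta|$ and $dh_\zeta$ at $p_\zeta$. The first term is zero when $\xi\in\fa_i$, because $\lambda_\zeta$ and $\beta_\zeta$ vanish on $\fa_i$. Hence every function $F$ of level $i$ satisfies, on $Q$,
$$|\{p_\xi,F\}|\leq C|\xi|\,(\delta_i+\Lambda_i\bar\rho_i),$$
and the term $\delta_i$ may be omitted if $\xi\in\fa_i$.

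Let $F'=\theta'\cdot h(p_{\zeta'})$ be a function of level $j\geq i$. The factor $\theta'$ commutes with $F$ and $\bar F$. Indeed, either $j=r$ and $\theta'=1$, or $i\leq j<r$, so that $F$ involves only momenta of elements of $\fn$, on which $d\theta'$ vanishes. We apply the last estimate to the real and imaginary parts of $\zeta'$, which lie in $\fa_j$. The brackets between the real and imaginary parts of $F'$ and those of $F$ are thus bounded on $Q$ by
$$C'\Lambda_j(\delta_i+\Lambda_i\bar\rho_i)\ \mbox{ if } j>i,\qquad C'\Lambda_i^2\bar\rho_i\ \mbox{ if } j=i.$$

Finally, we make the choices in the order $l=r,r-1,\dots,1$. At level $l$, the constants $\Lambda_j$, $j>l$, are known. We take $\delta_l$ and $\rho_l$ smaller than $\epsilon'/\big(2C'(1+\sum_{j>l}\Lambda_j)^2\big)$, and all $\rho_l$ so small that $Q\subset U$. All the above bounds are then at most $\epsilon'$. $\square$ \\

{\bf Proof of Theorem \ref{main} in general:}

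Let $e$ be the order of $H$ and let $Y=(S^n)^e/\mathfrak S_e$ be the symmetric product. The moments $\sum_{a=1}^e y_a^\nu$, for the multi-indices $\nu$ with $1\leq|\nu|\leq e$, embed $Y$ in some $\R^D$. Indeed, by Newton's identities they determine the values, with multiplicities, of every linear form on $y_1,\dots,y_e$. The image is compact and semi-algebraic, hence a retract of one of its neighbourhoods. The rational cohomology of $Y$ is the invariant part of that of $(S^n)^e$. So there is $\alpha\in H^n(Y;\Q)$ which pulls back to the sum of the generators of the $e$ factors.

Identify a neighbourhood of $L$ in $X$ with a disc bundle in $T^*L$, let $U$ be its preimage in $T^*M$ and take $\Phi$ from Lemma \ref{solv}. The map $(\Phi\circ\gamma)_{\gamma\in H}:U\to Y$ is $H$-invariant. It descends to the disc bundle and extends by a constant to a smooth map $f:X\to Y\subset\R^D$. The brackets of its components are at most $C\epsilon$, where $C$, like $D$ and $Y$, depends only on $n$ and $e$. For $\epsilon$ small, Theorem \ref{poisson} gives $f_*Z=0$ in $H_n(Y;\Q)$.

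On the other hand, $f^*\alpha$ comes from a compactly supported class on the open disc bundle. Since $L$ is oriented, $H$ preserves the orientation of the fibres of $T^*M$. The value of this class on a fibre is therefore $e$ times the degree of $\Phi$. By the Thom isomorphism, $f^*\alpha$ is a non-zero multiple of $\PD[L]$. Hence $Z\cdot[L]=0$. $\square$ \\

{\bf Proof of Proposition \ref{gw}:}

Fix a compatible $J$ and $\delta>0$, and let $\mathcal M$ be the compact space of stable $J$-holomorphic maps of genus $g$ and degree $d$ with $k$ marked points. We use the following features of the global Kuranishi charts of \cite{HS}, which extend those of \cite{AMS} to all genera; see also \cite{H}, \S 2 and \S 3.2.
\begin{itemize}
\item $\mathcal M$ is the zero set of a section of an oriented orbibundle over an oriented topological orbifold $\mathcal B$, of some dimension $b$. Pulling back the Thom class gives $\tau\in H^*(\mathcal B,\mathcal B\setminus\mathcal M;\Q)$. The evaluation maps $\ev_1,\dots,\ev_k$ extend continuously to $\mathcal B$.
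\item The chart for $k+1$ marked points is the pull-back of this one by the proper forgetful map $\pi:\mathcal C\to\mathcal B$, where $\dim\mathcal C=b+2$. The last evaluation map $\ev:\mathcal C\to X$ sends the fibre over $s\in\mathcal M$ to the image $C_s$ of the stable map $s$.
\end{itemize}
Put $\beta=\tau\cup\ev_1^*a_1\cup\dots\cup\ev_k^*a_k$ and let $j$ be its degree. By definition of the invariants, $\langle a,Z\rangle=\pm\int_{\mathcal C}\pi^*\beta\cup\ev^*a$. So $Z$ has dimension $m=b+2-j$. We will localize $\beta$ over a complex of dimension $b-j$.

Since $d\neq0$, each $C_s$ is a $J$-curve of area at most $\omega(d)$. Since $\pi$ is proper, $s$ has an open neighbourhood $U_s\subset\mathcal B$ such that $\ev(\pi^{-1}(U_s))$ lies in the $\delta$-neighbourhood of $C_s$. Let $K\subset\bigcup U_s$ be a compact neighbourhood of $\mathcal M$, with frontier $\partial K$. We view $\beta$ in the \v Cech group $\check H^j(K,\partial K;\Q)$.

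As $K$ has covering dimension at most $b$, it has a finite open cover which refines $(U_s)$, whose nerve $N$ has dimension at most $b$, and for which $\beta=\phi^*\beta'$ with $\beta'\in H^j(N,N_0;\Q)$. Here $N_0$ is the nerve of the induced cover of $\partial K$, and $\phi:(K,\partial K)\to(N,N_0)$ is given by a partition of unity. Let $N_1$ be the union of $N_0$ and of the $(j-1)$-skeleton of $N$. Since $H^j(N_1,N_0;\Q)=0$, the class $\beta'$ lifts to $H^j(N,N_1;\Q)$. Thus $\beta$ comes from a compactly supported class on the open subset $V=\phi^{-1}(N\setminus N_1)$ of $\mathcal B$. By Poincar\'e duality in the oriented orbifold $\pi^{-1}(V)$, there is a rational singular $m$-cycle $z'$ in $\pi^{-1}(V)$ with $\ev_*[z']=Z$.

If $m<2$, then $j>b$, so that $V$ is empty and $Z=0$. Otherwise, let $P$ be the full subcomplex of the barycentric subdivision of $N$ spanned by the barycentres of the simplices which are not in $N_1$. These simplices have dimension between $j$ and $b$, so $\dim P\leq b-j=m-2$. Discarding the barycentric coordinates of the other vertices and normalizing defines a retraction $R:N\setminus N_1\to P$, which preserves each open simplex of $N$. Let $z$ be the image of $z'$ under $(R\circ\phi\circ\pi,\ev)$. Given $t\in P$, pick a vertex of the open simplex of $N$ containing $t$. The set $(R\circ\phi)^{-1}(t)$ lies in the corresponding member of the cover, hence in some $U_s$. So $z_t$ lies in the $\delta$-neighbourhood of $C_s$. $\square$ \\

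{\bf Proof of Corollary \ref{uniruled}:}

We extend the invariants to real coefficients. They satisfy the Kontsevich-Manin axioms \cite{H}. Let $a$ be a homogeneous class whose insertion kills all genus zero invariants of non-zero degree. Consider the WDVV relation in degree $d\neq0$ which compares the splittings $(a,b\,|\,c,c')$ and $(a,c\,|\,b,c')$, with additional insertions $a_1,\dots,a_k$. In a non-zero term, the factor containing $a$ has degree zero, hence exactly three insertions, and it is given by the cup product. The relation therefore reads
\begin{equation}
\label{wdvv}
\GW_{0,d}(a\cup b,c,c',a_1,\dots,a_k)=\pm\GW_{0,d}(a\cup c,b,c',a_1,\dots,a_k).
\end{equation}
By Corollary \ref{vanishing}, this applies to $a=\PD[L]$. Suppose that $a\neq0$, choose $b$ with $a\cup b=\pt$ and take $c=c'=[\omega]$. Since $L$ is Lagrangian, $a\cup[\omega]=0$. By the divisor axiom, $\omega(d)^2\,\GW_{0,d}(\pt,a_1,\dots,a_k)=0$. A non-zero invariant of degree $d\neq0$ has $\omega(d)>0$, so $X$ is not uniruled. $\square$ \\

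{\bf Proof of Theorem \ref{four}:}

Give $L$ a metric of constant curvature $\kappa\in\{0,-1\}$, and identify a neighbourhood of $L$ with $\{r<2r_0\}\subset T^*L$, where $r$ is the norm on the fibres. The unit cotangent bundle carries the Liouville form $\lambda$, the form $\mu$ obtained from it by a quarter turn, and the Levi-Civita connection form $\alpha$. They satisfy $d\lambda=\alpha\wedge\mu$ and $d\alpha=-\kappa\,\lambda\wedge\mu$, and $\lambda\wedge\mu$ is the pull-back of the area form. Away from $L$ we have $\omega=d(r\lambda)=dr\wedge\lambda+r\alpha\wedge\mu$.

Let $\varphi(r)$ be smooth and non-decreasing, equal to $-1$ near $0$ and to $0$ for $r\geq r_0$. Set
$$\eta=d(\varphi\alpha)=A\,dr\wedge r\alpha-B\,\lambda\wedge\mu,\qquad A=\varphi'/r\geq0,\quad B=\kappa\varphi\geq0.$$
This form extends to a smooth closed form on $X$, supported in $\{r\leq r_0\}$. Its integral over a fibre is $\pm2\pi$, so $[\eta]=\pm2\pi\,\PD[L]$.

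For $\nu>0$, put $s=\sqrt{(B+\nu)/(A+\nu)}$. The metric $s^{-1}(dr^2+r^2\alpha^2)+s(\lambda^2+\mu^2)$ rescales the vertical and horizontal parts of the Sasaki metric by smooth functions, so it is smooth across $L$. In its orthonormal coframe $(e^1,e^2,e^3,e^4)=(dr/\sqrt s,\,r\alpha/\sqrt s,\,\sqrt s\lambda,\,\sqrt s\mu)$,
$$\omega=e^1\wedge e^3+e^2\wedge e^4,\qquad \eta=sA\,e^1\wedge e^2-s^{-1}B\,e^3\wedge e^4.$$
So this metric is $g_J$ for the compatible structure given by $Je_1=e_3$ and $Je_2=e_4$. We extend $J$ from a neighbourhood of $\{r\leq r_0\}$ to $X$. The forms $e^1\wedge e^2$ and $e^3\wedge e^4$ take the same value $v_2v_3-v_1v_4$ on $(v,Jv)$, and
$$|sA-s^{-1}B|=\frac{\nu|A-B|}{\sqrt{(A+\nu)(B+\nu)}}\leq\sqrt{\nu\Lambda},\qquad\mbox{where }\Lambda=\sup\max(A,B).$$
Hence $|\eta(v,Jv)|\leq\sqrt{\nu\Lambda}\,\omega(v,Jv)$ on all of $X$. A closed $J$-holomorphic curve $C$ of area at most $E$ thus satisfies $2\pi|[C]\cdot[L]|\leq\sqrt{\nu\Lambda}\,E$. For $\nu$ small, the integer $[C]\cdot[L]$ must be zero. $\square$

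\section{Remarks}

\begin{enumerate}
\item The closest earlier result is that of Welschinger \cite{W}. He stretches the neck along a flat two-torus and computes the homology classes of the closed Reeb orbits. Li and Wu \cite{LW} later studied how symplectic surfaces meet Lagrangian spheres, again in dimension four. I know of no earlier version of Theorem \ref{main} or of Corollary \ref{vanishing} for $n>2$. For Seiberg-Witten basic classes, the orthogonality in Theorem \ref{four} also follows from the adjunction inequality, as noted in \cite{W} for tori.

\item Corollary \ref{uniruled} should be compared with the theorem of Viterbo and Eliashberg \cite{EGH}, which excludes negatively curved Lagrangians from uniruled manifolds of dimension at least six. Mangolte and Welschinger \cite{MW} ask whether uniruled six-manifolds contain $Sol$ Lagrangians. We do not settle this, but oriented ones have to be rationally null-homologous. For a monotone torus with non-constant disc potential, the vanishing of $[L]$ can be read from the relation between this potential and quantum multiplication by $c_1$, due to Auroux, Kontsevich and Seidel \cite{Au}. Our argument needs no monotonicity and no holomorphic disc.

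\item Several ideas are borrowed. Buhovsky, Entov and Polterovich \cite{BEP} derived lower bounds on Poisson brackets from the persistence of holomorphic curves, by deforming $\omega$ in the direction of $df_1\wedge df_2$. Theorem \ref{poisson} is a statement of this kind for families of curves. Lemma \ref{J} uses the classical polar decomposition, and near a torus it amounts to the degeneration used in tropical geometry \cite{Mi}. Lemma \ref{waist} is an elementary variant of the waist inequalities of Almgren \cite{Al} and Gromov \cite{Gr}, proved by a deformation to a grid in the manner of Federer and Fleming. The pair of forms $\lambda,\alpha$ in the proof of Theorem \ref{four} is the one used by McDuff in \cite{McD}.

\item Let $f:X\to Y$ be a smooth map to a closed manifold which is involutive, meaning that all functions pulled back from $Y$ commute; see \cite{DGPZ} for other rigidity properties of such maps. Embedding $Y$ in $\R^D$, we see from Theorem \ref{poisson} that $f_*$ kills all effective classes. So Corollary \ref{vanishing} holds with $\PD[L]$ replaced by any class $a\in f^*H^{>0}(Y;\Q)$. If some invariant $\GW_{0,d}(\pt,\pt,a_1,\dots,a_k)$ is non-zero, then (\ref{wdvv}) with $c=\pt$ and $c'=[\omega]$ forces $a=0$. On such a manifold, every involutive map is therefore trivial on rational cohomology in positive degrees.

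\item All the Lagrangians in Theorems \ref{main} and \ref{four} are aspherical. Does Corollary \ref{vanishing} hold for every oriented aspherical Lagrangian? I do not know this for $n>2$.
\end{enumerate}

\section{Examples}

\begin{enumerate}
\item By a theorem of Koll\'ar and Ruan (see \cite{LR}, Theorem 2.7), projective manifolds covered by rational curves are symplectically uniruled. So Lagrangian tori in Fano manifolds are rationally null-homologous, for any K\"ahler form. In a smooth hypersurface of degree at most $n+1$ of $\C P^{n+1}$, the group $H_n(X;\Z)$ is torsion free, so they are null-homologous over $\Z$. By contrast, the vanishing homology of such a hypersurface is generated by Lagrangian spheres.

\item The orthogonality of Lagrangian tori to exceptional spheres \cite{W} extends as follows. Let $X$ be the blow-up of a compact K\"ahler manifold $X_0$ along a connected complex submanifold $S$ of codimension $c\geq2$, with any K\"ahler form. If $L\subset X$ is as in Theorem \ref{main}, then $\PD[L]$ is pulled back from $H^n(X_0;\Q)$.

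Indeed, let $p:\Theta\to S$ be the exceptional divisor, $h$ its hyperplane class and $d$ the class of a line in a fibre. The only rational curves of degree $d$ are such lines, and they are unobstructed. Every class $h^ip^*\alpha$ with $i\geq1$ extends to $X$. Write $\PD[L]|_\Theta=\sum_{i\leq k}h^ip^*\alpha_i$ with $k\leq c-1$, and suppose that $k\geq1$ and $\alpha_k\neq0$. Choose $\beta$ with $\int_S\alpha_k\cup\beta\neq0$. In $\C P^{c-1}$, exactly one line meets a point and two general linear subspaces of codimensions $k$ and $c-k$. Integrating over the fibres, we find that the invariant $\GW_{0,d}$ of $\PD[L]$ and of extensions of $h^{c-1}p^*\beta$ and $h^{c-k}$ equals $\pm\int_S\alpha_k\cup\beta$. This contradicts Corollary \ref{vanishing}. So $\PD[L]|_\Theta$ comes from $S$, and the claim follows from the formula for the cohomology of a blow-up.

\item Some hypothesis on $L$ is needed in every dimension. The product $T^{2n-4}\times S^2\times S^2$, with spheres of equal areas, is uniruled. The product of a linear Lagrangian torus with the antidiagonal is a Lagrangian $T^{n-2}\times S^2$ whose rational homology class is not zero. So Theorem \ref{main} fails for $T^{n-2}\times S^2$, and Theorem \ref{four} fails for the sphere.

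\item One cannot drop orientability by working modulo two. The real locus of the blow-up of $\C P^2$ at a real point is a Lagrangian Klein bottle, hence a flat manifold. Its intersection number with the exceptional sphere is odd.
\end{enumerate}

\end{document}
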